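# A Chevalley–Shephard–Todd theorem for quantum Weyl fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartwig proved that the invariants of $G(m,p,n)$ in the skew field of $n$ quantum planes form a quantum Weyl field. We solve this $q$-difference Noether problem for every finite group of automorphisms of the tensor product of $n$ quantum planes, over every field, when $q$ is not a root of unity. The answer is positive exactly when the group is generated by diagonal automorphisms and reflections. In particular it is negative for the alternating groups of degree at least $3$. We also solve the problem for every finite subgroup of $GL_n(\mathbb Z)$ acting on the $q$-difference operators on a torus. Consequently, no faithful action of an exceptional complex reflection group on a tensor power of the quantum plane gives a positive answer, while all the exceptional Weyl groups give one once the variables are inverted.

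## 1. Introduction

Throughout, $k$ is a field and $q\in k^\times$ is not a root of unity. Automorphisms and isomorphisms are $k$-linear. Let $k_q[x,y]$ be the quantum plane, with $yx=qxy$. Put $P_n=k_q[x,y]^{\otimes n}$, let $T_n$ be its localization at the variables $x_i,y_i$, and let $D_n=\operatorname{Frac}P_n$. A *quantum Weyl field* is a division algebra
$$D(d_1,\dots,d_n)=\operatorname{Frac}\big(k_{q^{d_1}}[x,y]\otimes\cdots\otimes k_{q^{d_n}}[x,y]\big),\qquad d_i\in\mathbb Z .$$
The *$q$-difference Noether problem* asks whether $D_n^G$ is a quantum Weyl field, for a given finite group $G$ of automorphisms.

### Previous results

The following results are in characteristic zero.

- For $n=1$ the answer is positive for finite subgroups of $\operatorname{Aut}P_1$ (Alev–Dumas, see [Fr, Theorem 0.1]). It is also positive for finite subgroups of $SL_2(\mathbb Z)$ acting on $T_1$, if $k$ contains suitable roots (Stafford–Van den Bergh [SV, §13.6], Fryer [Fr]).
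- Futorny and Hartwig [FH] gave a positive answer for the classical Weyl groups acting on $P_n$.
- Hartwig [H] proved $D_n^{G(m,p,n)}\cong D(m/p,m,\dots,m)$. He asked whether exceptional complex reflection groups act on tensor powers of the quantum plane with a positive answer [H, Problem 5.1].
- Let $q$ be an indeterminate over $\mathbb C$. Kato [K] constructed Darboux coordinates on the equivariant $K$-theory of the affine Grassmannian, for the product of a simply connected group and a torus. After localization, this gives the positive half of Theorem B below for the corresponding lattices and generic $q$. We do not claim that case as new. See [DK] for related results in classical types.

We know of no earlier necessary condition, and no earlier negative example.

### New results

A *quantum torus* is an algebra $T=\bigoplus_{\lambda\in\Lambda}kz^\lambda$, graded by a lattice $\Lambda$, in which every $z^\lambda$ is invertible. Its *monomials* are its nonzero homogeneous elements. We call a division algebra *toric* if it is isomorphic to the ring of fractions of some quantum torus, of any rank and with any commutation scalars. Quantum Weyl fields are toric.

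We call $T$ a *$q$-torus* if $z^\lambda z^\mu=q^{\omega(\lambda,\mu)}z^\mu z^\lambda$ for a nondegenerate alternating form $\omega:\Lambda\times\Lambda\to\mathbb Z$. Then $\operatorname{Frac}T\cong D(d_1,\dots,d_n)$, where $d_1\mid\dots\mid d_n$ are the symplectic elementary divisors of $\omega$.

The units of $T$ are its monomials. So every automorphism $g$ of a $q$-torus satisfies $g(z^\lambda)\in k^\times z^{\bar g\lambda}$ for some $\bar g\in Sp(\Lambda,\omega)$. We say that

- $g$ is *diagonal* if $\bar g=1$;
- $g$ is a *reflection* if $g$ has finite order, $\operatorname{rank}(\bar g-1)=2$, and $g(z^\lambda)=z^\lambda$ whenever $\bar g\lambda=\lambda$.

One has $\operatorname{Aut}P_n=(k^\times)^{2n}\rtimes S_n$ (Lemma 2.3). The reflections in this group are the maps
$$x_i\mapsto ax_j,\quad x_j\mapsto a^{-1}x_i,\quad y_i\mapsto by_j,\quad y_j\mapsto b^{-1}y_i\qquad(i\ne j)\tag{1}$$
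that fix all other variables.

**Theorem A.** *Let $G\subset\operatorname{Aut}P_n$ be finite, and let $A$ be its subgroup of diagonal elements. The following are equivalent.*

1. *$D_n^G$ is a quantum Weyl field.*
2. *$D_n^G$ is toric.*
3. *$G$ is generated by $A$ and reflections.*
4. *After rescaling the variables, $G=A\rtimes W$, where $W\cong S_{n_1}\times\dots\times S_{n_t}$ is a Young subgroup of $S_n$ permuting the pairs $(x_i,y_i)$.*

*In that case $D_n^G\cong D_n^A\cong D(d_1,\dots,d_n)$, where the $d_i$ are the symplectic elementary divisors of $\omega$ on the lattice of $A$-invariant Laurent monomials.*

For $G(m,p,n)$ this lattice is $\big(m\mathbb Z^n+\mathbb Z\frac mp(1,\dots,1)\big)\oplus\mathbb Z^n$. Its elementary divisors are $m/p,m,\dots,m$, so we recover Hartwig's theorem.

For $G\subset S_n$, Theorem A gives a positive answer only when $G$ is generated by transpositions. So the answer is negative for every alternating group of degree at least $3$. By contrast, the classical Noether problem has a positive answer for these groups [N], and hence so does its Weyl algebra analogue in characteristic zero [FS]. If $\operatorname{char}k\ne2$, another negative example is the cyclic group of order $4$ generated by $x_1\mapsto x_2\mapsto -x_1$, $y_1\leftrightarrow y_2$.

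**Theorem B.** *Let $G\subset GL_n(\mathbb Z)$ be finite, acting on $T_n$ by $g(x^\lambda y^\mu)=x^{g\lambda}y^{{}^tg^{-1}\mu}$. Then $D_n^G$ is toric if and only if $G$ is generated by reflections of $\mathbb Q^n$. In that case $D_n^G\cong D_n$.*

The negative parts of Theorems A and B are cases of the next result.

**Theorem C.** *Let $T$ be a $q$-torus, $D=\operatorname{Frac}T$, and $G\subset\operatorname{Aut}T$ a finite group with diagonal subgroup $A$.*

1. *If $D^G$ is toric, then $G$ is generated by $A$ and reflections.*
2. *Conversely, suppose that $G$ is generated by $A$ and reflections, that $G$ preserves a Lagrangian subspace of $\Lambda_{\mathbb Q}$, and that $k$ is algebraically closed. Then $D^G\cong D^A$, and this is a quantum Weyl field.*

The condition on $G$ in part 1 is unchanged if one extends $k$, or tensors $T$ with a $q$-torus on which $G$ acts trivially. So a negative answer stays negative after adjoining central or $q$-commuting variables. We do not know whether the Lagrangian hypothesis in part 2 can be dropped. It holds automatically in Theorems A and B.

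For Hartwig's question we obtain the following.

**Corollary D.** *If an exceptional complex reflection group $G\in\{G_4,\dots,G_{37}\}$ acts faithfully on some $P_N$, then $D_N^G$ is not a quantum Weyl field. On the other hand, let $W$ be a Weyl group of rank $n$, for example of type $F_4,E_6,E_7$ or $E_8$, acting on $T_n$ through any invariant lattice in its reflection representation. Then $D_n^W\cong D_n$.*

### Methods

For necessity (§3), we identify the real valuations of $D$ with $\mathbb R^{2n}$. If $D^G$ is toric, this yields a piecewise linear homeomorphism $\mathbb R^{2n}/G\cong\mathbb R^{2n}$. That such a homeomorphism forces $G$ to be generated by rotations is a known topological fact (see [L]), and we include its short proof. Valuations on quantum division rings were studied earlier by Artamonov [A].

For sufficiency (§§4–5), we construct a formal series $U$ with $U^{-1}D^WU=D$. The idea comes from the duality between $q$-Whittaker limits of Macdonald operators and $q$-Toda Hamiltonians [GLO, DK]. As in [K], we use affine Demazure operators. The proofs do not rely on the results of these papers, nor on those of [FH] or [H].

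## 2. Preliminaries

Let $T$ be a quantum torus with lattice $\Lambda$. It is a Noetherian domain; put $D=\operatorname{Frac}T$. We have $z^\lambda z^\mu=c(\lambda,\mu)z^\mu z^\lambda$ for an alternating bicharacter $c$, and $(\Lambda,c)$ determines $T$ up to graded isomorphism. Call $T$ *nondegenerate* if $c(\lambda,\cdot)=1$ implies $\lambda=0$. Every $q$-torus is nondegenerate.

For a finite group $G$ we write $\operatorname{tr}=\sum_{g\in G}g$. We will use the fact that a domain of finite dimension over a division subring is a division ring.

**Lemma 2.1.** *Let $T$ be a $q$-torus and $A$ a finite group of diagonal automorphisms. Then $T^A$ is a $q$-torus on a sublattice $\Lambda_A$ of finite index, and $D^A=\operatorname{Frac}T^A$. If $g\in\operatorname{Aut}T$ has finite order, normalizes $A$, and restricts to a reflection of $T^A$, then $ga$ is a reflection of $T$ for some $a\in A$.*

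*Proof.* View $A$ as a group of characters of $\Lambda$, and let $\Lambda_A$ be their common kernel. The sum $\sum_\lambda\operatorname{Frac}(T^A)z^\lambda$, over representatives of $\Lambda/\Lambda_A$, is a subring of $D$ of finite dimension over $\operatorname{Frac}T^A$. So it equals $D$. The group $A$ acts on the summands by distinct characters, which gives $D^A=\operatorname{Frac}T^A$.

Let $L=\Lambda^{\bar g}$. Then $g$ acts on the monomials with degree in $L$ by a character $\chi$ of $L$, which is trivial on $L\cap\Lambda_A$. The pairing between $A$ and $\Lambda/\Lambda_A$ is perfect, so $\chi^{-1}$ is the restriction of some $a\in A$. Then $ga$ is a reflection. ∎

**Lemma 2.2.** *If a finite group $G\subset\operatorname{Aut}T$ acts faithfully on $\Lambda$, then $D^G$ is generated by $T^G$ as a division ring.*

*Proof.* Let $f\in D^G$, and choose $0\neq b\in T$ with $fb\in T$. Let $\lambda$ be a large multiple of a lattice vector with trivial stabilizer. The elements $g(bz^\lambda)$ have disjoint supports, so $b'=\operatorname{tr}(bz^\lambda)\ne0$. Moreover $fb'=\operatorname{tr}(fbz^\lambda)\in T^G$. ∎

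The next fact is well known.

**Lemma 2.3.** *$\operatorname{Aut}P_n=(k^\times)^{2n}\rtimes S_n$.*

*Proof.* In a nonzero ideal of $P_n$, a nonzero element $h$ with the fewest terms is a monomial. Otherwise $uh-\kappa hu$ would be nonzero and shorter, for a suitable variable $u$ and scalar $\kappa$. Hence every nonzero normal element divides a monomial, and so is a monomial.

The scalar multiples of the variables are therefore exactly the irreducible normal elements, and automorphisms permute them. Since $q\neq\pm1$, the relations force each ordered pair $(x_i,y_i)$ to go to some $(x_j,y_j)$, up to scalars. ∎

## 3. Necessity: proof of Theorem C(1)

### 3.1. Valuations and initial forms

Let $T$ be a quantum torus and $V=\operatorname{Hom}(\Lambda,\mathbb R)$. For $\xi\in V$ and $0\ne f\in T$, let $v_\xi(f)$ be the minimum of $\xi$ on the support of $f$. Let $\operatorname{in}_\xi f$ be the sum of the terms of $f$ at which the minimum is attained.

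Both maps are multiplicative, so they extend to group homomorphisms $v_\xi:D^\times\to\mathbb R$ and $\operatorname{in}_\xi:D^\times\to D^\times$. The map $v_\xi$ is a valuation. For fixed $f\in D^\times$, the function $\xi\mapsto v_\xi(f)$ is a difference of two minima of finitely many linear forms.

Call $\xi$ *generic* if it is injective on $\Lambda$. Then $\operatorname{in}_\xi f$ is a monomial, and we denote its degree by $\deg_\xi f\in\Lambda$. Taking initial forms shows that, for $f,h\in D^\times$ and $\kappa\in k^\times$,
$$fh=\kappa hf\quad\Longrightarrow\quad c(\deg_\xi f,\deg_\xi h)=\kappa.\tag{2}$$

**Lemma 3.1.** *If $T$ is nondegenerate, every valuation $v:D^\times\to\mathbb R$ that is trivial on $k^\times$ equals $v_\xi$, where $\xi(\lambda)=v(z^\lambda)$.*

*Proof.* Let $0\neq f\in T$. The ultrametric inequality gives $v(f)\ge v_\xi(f)$.

The terms of $f$ are eigenvectors, with distinct characters, for conjugation by monomials. So each term is a $k$-linear combination of conjugates of $f$. All these conjugates have valuation $v(f)$. Hence each term has valuation at least $v(f)$, that is, $v_\xi(f)\ge v(f)$. ∎

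**Lemma 3.2.** *Let $T$ be nondegenerate and $\xi$ generic. If $Z\subset D^\times$ satisfies $\deg_\xi Z=\Lambda$, then the centralizer of $Z$ in $D$ is $k$.*

*Proof.* By (2), every nonzero element $f$ of the centralizer has degree $0$. So $\kappa=\operatorname{in}_\xi f$ lies in $k^\times$. Write $f=ab^{-1}$ with $a,b\in T$. Then $f-\kappa=(a-\kappa b)b^{-1}$ is zero or has positive valuation. It also centralizes $Z$, so it is zero. ∎

### 3.2. The proof

By Lemma 2.1, we may replace $(T,G)$ by $(T^A,G/A)$. So assume that $G$ acts faithfully on $\Lambda$, and that
$$E:=D^G=\operatorname{Frac}T'$$
for a quantum torus $T'\subset E$ with lattice $\Lambda'$. We must show that $G$ is generated by reflections.

**Step 1.** *The torus $T'$ is nondegenerate. For each generic $\xi$, applying $\deg_\xi$ to the monomials of $T'$ gives an isomorphism $\Lambda'\to\Lambda$.*

Consider the open cone
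$$C=\{p\in\Lambda_{\mathbb R}:\ \xi(p)<\xi(\bar gp)\text{ for all }g\ne1\}.$$
It is nonempty. Indeed, write $\xi=-(p,\cdot)$ for a $G$-invariant inner product. Since $\xi$ is generic, $p$ has trivial stabilizer, so $p\in C$.

For $\lambda\in C\cap\Lambda$ we have $\deg_\xi\operatorname{tr}(z^\lambda)=\lambda$. These $\lambda$ generate $\Lambda$, so $\deg_\xi E^\times=\Lambda$. By Lemma 3.2 the centre of $E$ is $k$. Hence $T'$ is nondegenerate.

By (2), a monomial of $T'$ with $\deg_\xi=0$ is central in $T'$. So $\Lambda'\to\Lambda$ is injective. By Lemma 3.1 applied to $T'$, every value of $v_\xi$ on $E^\times$ is attained on a monomial of $T'$. Since $\xi$ is injective on $\Lambda$, the map is also surjective.

**Step 2.** *$G$ is generated by elements with $\operatorname{rank}(\bar g-1)=2$.*

Put $V'=\operatorname{Hom}(\Lambda',\mathbb R)$. By Step 1, $\dim V'=\dim V$. By Lemma 3.1, restriction of valuations defines a map
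$$\pi:V\to V',\qquad v_\xi|_E=v_{\pi(\xi)} .$$
Its coordinates are the functions $\xi\mapsto v_\xi(u_i)$, where the $u_i$ are monomial generators of $T'$. So $\pi$ is continuous, $G$-invariant, and linear on each cone of a finite polyhedral subdivision of $V$.

*The nonempty fibres of $\pi$ are the $G$-orbits.* If $\lambda\in\Lambda$ has trivial stabilizer, then $v_\xi(\operatorname{tr}z^\lambda)=\min_g\xi(\bar g\lambda)$. So $\pi(\xi)=\pi(\eta)$ implies
$$\min_g\xi(\bar g\lambda)=\min_g\eta(\bar g\lambda)$$
for such $\lambda$. By homogeneity and continuity this holds on all of $\Lambda_{\mathbb R}$. Thus the orbits of $\xi$ and $\eta$ have the same convex hull. A vertex of this hull lies in both orbits, so the orbits coincide.

In particular $\pi^{-1}(0)=\{0\}$. As $\pi$ is positively homogeneous, it is proper, hence closed.

*The map $\pi$ is surjective.* Each $\bar g$ is symplectic of finite order, so $V^g$ has even codimension. For $j=2,4$, let $\Sigma_j$ be the union of the spaces $V^g$ of codimension at least $j$. Then $\pi(\Sigma_j)$ is a finite union of closed polyhedral cones of codimension at least $j$. By general position, $V'\setminus\pi(\Sigma_2)$ is connected and $V'\setminus\pi(\Sigma_4)$ is simply connected.

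The group $G$ acts freely on $V\setminus\Sigma_2$, so $\pi$ is locally injective there. By invariance of domain, the nonempty set $\pi(V\setminus\Sigma_2)=\pi(V)\setminus\pi(\Sigma_2)$ is open. It is also closed in the connected space $V'\setminus\pi(\Sigma_2)$. Hence $\pi$ is surjective, and it induces a homeomorphism $V/G\cong V'$.

Now let $H$ be the normal subgroup of $G$ generated by the elements with $\operatorname{rank}(\bar g-1)=2$. It contains the stabilizer of every point of $V\setminus\Sigma_4$. So $G/H$ acts freely on the connected Hausdorff space $(V\setminus\Sigma_4)/H$. The quotient is the simply connected manifold $V'\setminus\pi(\Sigma_4)$. Therefore $G=H$.

**Step 3.** *Every $g\in G$ with $\operatorname{rank}(\bar g-1)=2$ is a reflection.*

Let $L=\Lambda^{\bar g}$ and $N=\Lambda\cap(\bar g-1)\Lambda_{\mathbb Q}$. Then $\omega(L,N)=0$ and $\omega|_N$ is nondegenerate. Let $D(N)\subset D$ be the ring of fractions of the $q$-torus $\bigoplus_{\mu\in N}kz^\mu$.

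Choose $\xi\in V$ whose kernel on $\Lambda$ is exactly $N$. Then $\xi\circ\bar g=\xi$, so $g$ commutes with $\operatorname{in}_\xi$. Also, each $\operatorname{in}_\xi f$ with $f\in D^\times$ lies in $z^\nu D(N)^\times$ for some $\nu\in\Lambda$.

For a fixed $f\in D^\times$, we have $\deg_\eta\operatorname{in}_\xi f=\deg_\eta f$ for all generic $\eta$ close enough to $\xi$. The monomials of $T'$ form a finitely generated group modulo scalars. So we can choose one generic $\eta$ for which this equality holds for all of them.

By Step 1, for each $\lambda\in\Lambda$ there is a monomial $u_\lambda$ of $T'$ with $\deg_\eta u_\lambda=\lambda$. By (2) and the choice of $\eta$,
$$u_\lambda u_\mu=q^{\omega(\lambda,\mu)}u_\mu u_\lambda,\qquad \operatorname{in}_\xi u_\lambda=z^\lambda h_\lambda\quad\text{with }h_\lambda\in D(N)^\times .$$

The set $Z=\{\operatorname{in}_\xi u_\mu:\mu\in N\}$ lies in $D(N)$, and $\deg_\eta Z=N$. Let $\lambda\in L$. Both $\operatorname{in}_\xi u_\lambda$ and $z^\lambda$ commute with $Z$, so $h_\lambda$ does too. Lemma 3.2, applied in $D(N)$, gives $h_\lambda\in k^\times$.

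Finally, $g$ fixes $u_\lambda\in D^G$, so it fixes $\operatorname{in}_\xi u_\lambda$. Hence $g(z^\lambda)=z^\lambda$ for all $\lambda\in L$.

Steps 2 and 3 prove Theorem C(1). ∎

## 4. Conjugating the Weyl group invariants onto the whole skew field

Let $K$ be an algebraic closure of $k$. Fix a homomorphism $\mathbb Q\to K^\times$, $t\mapsto q^t$, extending the integer powers of $q$. It is injective.

### 4.1. Statement

Let $\mathfrak x,\mathfrak y$ be rational vector spaces of dimension $r\geq 1$, with a perfect pairing $\langle\,,\rangle$. Let a finite group $W$ act faithfully on both, preserving the pairing. Suppose that $W$ is the Weyl group of a reduced root system $R$ spanning $\mathfrak x$, and also of a reduced root system $S$ spanning $\mathfrak y$. We do not assume that $S$ is dual to $R$.

For $\alpha\in R$, let $\alpha'\in S$ be the root that has the same reflection $s_\alpha$ and satisfies $d_\alpha:=\langle\alpha,\alpha'\rangle/2>0$. The coroot of $\alpha'$ is then the linear form
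$$n_\alpha=\langle\alpha,\cdot\rangle/d_\alpha .$$
Let $X$ and $Y$ be the weight lattices of $R$ and $S$. Fix positive roots in $R$, and let $Q^+$ be the monoid they generate. Put $Y^+=\{\mu\in Y:n_\alpha(\mu)\ge0\text{ for all }\alpha>0\}$. Fix $\rho\in Y$ with $n_\alpha(\rho)>0$ for all $\alpha>0$.

Let $\mathbb T$ be the quantum torus over $K$ generated by the group algebras $K[X]=\bigoplus Kx^\lambda$ and $K[Y]=\bigoplus Ky^\mu$, with
$$y^\mu x^\lambda=q^{\langle\lambda,\mu\rangle}x^\lambda y^\mu .$$
The group $W$ acts by $w(x^\lambda y^\mu)=x^{w\lambda}y^{w\mu}$. Put $\mathbb D=\operatorname{Frac}\mathbb T$.

Order the group $X\oplus Y$ totally, so that $\langle\lambda,\rho\rangle>0$ implies $(\lambda,\mu)>0$. By the Malcev–Neumann theorem, the formal sums of monomials with well-ordered support form a division ring $\widehat{\mathbb T}\supset\mathbb D$.

Let $k_0\subset K$ be the subfield generated by the elements $q^{d_\alpha}$. Consider the subring
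$$\mathcal O=\Big\{\sum_{\beta\in Q^+}x^\beta u_\beta:\ u_\beta\in k_0[\mathbb ZS]\Big\}\subset\widehat{\mathbb T},$$
where $k_0[\mathbb ZS]$ is the $k_0$-span of the $y^\nu$ with $\nu\in\mathbb ZS$. Every $y^\mu$ normalizes $\mathcal O$. The series with $u_0=1$ form a group $\mathcal O_1$.

**Theorem 4.1.** *There is $U\in\mathcal O_1$ such that $U^{-1}\mathbb D^WU=\mathbb D$.*

The rest of this section proves this.

### 4.2. Demazure operators

Let $F=\operatorname{Frac}K[X]$. The group $\widetilde W=Y\rtimes W$ acts faithfully on $F$, with $y^\mu$ acting by $x^\lambda\mapsto q^{\langle\lambda,\mu\rangle}x^\lambda$. By Dedekind's lemma, the skew group ring $F\rtimes\widetilde W$ acts faithfully on $F$. Its subring $\mathcal B=F\rtimes Y$ is also a subring of $\mathbb D$. Define a left $F$-linear map
$$\operatorname{res}:F\rtimes\widetilde W\to\mathcal B,\qquad y^\mu w\mapsto y^\mu\quad(w\in W).$$

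An operator $B$ agrees with $\operatorname{res}B$ on $F^W$. By Galois theory, the restrictions of the $y^\mu$ to $F^W$ are distinct. So an element of $\mathcal B$ is determined by its action on $F^W$. It follows that $\operatorname{res}$ is a ring homomorphism from the subring of operators preserving $F^W$ to $\mathcal B^W$.

Let $\widehat R=R\times\mathbb Z$, with the action
$$w(\alpha,m)=(w\alpha,m),\qquad y^\mu(\alpha,m)=(\alpha,m+n_\alpha(\mu)).$$
Call $(\alpha,m)$ positive if $m>0$, or if $m=0$ and $\alpha>0$. Under $(\alpha,m)\mapsto n_\alpha+m$, this is the usual affine root system of $S^\vee$, and $\widetilde W$ is its extended affine Weyl group. The reflection in $a=(\alpha,m)$ is $s_a=y^{m\alpha'}s_\alpha$.

We use the following standard facts [M, Chapter 2]. Every $w\in\widetilde W$ has a reduced expression $w=s_{a_1}\cdots s_{a_l}\tau$, where the $a_j$ are simple affine roots, $l=\ell(w)$, and $\tau$ permutes the simple affine roots. The roots
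$$b_j=s_{a_1}\cdots s_{a_{j-1}}a_j$$
are exactly the positive roots that $w^{-1}$ makes negative. For $w=y^\mu$ with $\mu\in Y^+$, these are
$$\{b_1,\dots,b_l\}=\{(\alpha,m):\ \alpha>0,\ 0\le m<n_\alpha(\mu)\}.\tag{3}$$
For all $\mu\in Y$ we have $\ell(y^\mu)=\sum_{\alpha>0}|n_\alpha(\mu)|$. So there are constants $c_1,c_2>0$ such that, for large $N$,
$$\#\{\nu\in Y^+:\ell(y^\nu)\le N\}\ge c_1N^r,\qquad \#\{w\in\widetilde W:\ell(w)\le N\}\le c_2N^r.\tag{4}$$

For $a=(\alpha,m)$ put $x^a=q^{md_\alpha}x^\alpha$. Then $w(x^a)=x^{wa}$ for $w\in\widetilde W$, and $s_a(x^\lambda)=x^\lambda(x^a)^{-\alpha^\vee(\lambda)}$. Define
$$\phi_a=(1-x^a)^{-1},\qquad \partial_a=\phi_as_a+\phi_{-a}.$$
We have $\phi_a+\phi_{-a}=1$ and $\partial_a(f)=\phi_{-a}f+s_a(\phi_{-a}f)$. So $\partial_a$ is a projection of $F$ onto $F^{s_a}$.

The operators $\partial_a$, for $a$ simple, satisfy the braid relations. For finite root systems this is Demazure's theorem [De], and the affine case reduces to it as follows. Let $a=(\alpha,m)$ and $b=(\beta,m')$ be distinct simple affine roots with $s_as_b$ of finite order. Then $\alpha,\beta$ form a base of a root subsystem of rank two. Choose a character $t:X\to K^\times$ with $t(\alpha)=q^{md_\alpha}$ and $t(\beta)=q^{m'd_\beta}$. The rescaling $x^\lambda\mapsto t(\lambda)x^\lambda$ conjugates $\partial_{(\alpha,0)},\partial_{(\beta,0)}$ to $\partial_a,\partial_b$.

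Hence $\partial_w=\partial_{a_1}\cdots\partial_{a_l}\tau$ does not depend on the reduced expression of $w$. We have $\partial_v\partial_w=\partial_{vw}$ when $\ell(vw)=\ell(v)+\ell(w)$. For $a$ simple, $\partial_a\partial_w$ equals $\partial_w$ or $\partial_{s_aw}$.

### 4.3. A commuting family and its diagonalization

**Lemma 4.2.** *For $\mu\in Y^+$, the operator $\partial_{y^\mu}$ preserves $F^W$. The elements $M_\mu=\operatorname{res}\partial_{y^\mu}\in\mathcal B^W$ satisfy*
$$M_\mu M_\nu=M_{\mu+\nu},\qquad M_\mu\in\mathcal O_1\,y^\mu .$$

*Proof.* Let $\alpha\in R$ be simple and put $a=(\alpha,0)$. If $n_\alpha(\mu)>0$, then by (3) some reduced expression of $y^\mu$ begins with $s_a$. So the image of $\partial_{y^\mu}$ lies in $F^{s_a}$. If $n_\alpha(\mu)=0$, then $s_ay^\mu=y^\mu s_a$ has length $\ell(y^\mu)+1$. So $\partial_{y^\mu}$ commutes with $\partial_a$ and preserves $F^{s_a}$. This proves the first claim.

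Lengths add on $Y^+$, which gives $M_\mu M_\nu=M_{\mu+\nu}$.

For the last claim, write $\partial_a=(\phi_a+\phi_{-a}s_a)s_a$ and move the final factors $s_a$ to the right. This gives
$$\partial_{y^\mu}=(\phi_{b_1}+\phi_{-b_1}s_{b_1})\cdots(\phi_{b_l}+\phi_{-b_l}s_{b_l})\,y^\mu.\tag{5}$$
For any affine root $b=(\beta,m)$, the function $\phi_b$ expands in $\widehat{\mathbb T}$ as a power series over $k_0$ in the $x^\gamma$, $\gamma\in Q^+$. Its constant term is $1$ if $\beta>0$ and $0$ if $\beta<0$.

Expand (5) and apply $\operatorname{res}$. Each term is a product of functions $\phi_b$ times some $y^\nu$ with $\nu\in\mu+\mathbb ZS$. The term that uses no reflection is $\phi_{b_1}\cdots\phi_{b_l}y^\mu$, and its coefficient has constant term $1$ by (3). In any other term, the first reflection used contributes a factor $\phi_{-b_j}$, which has constant term $0$. ∎

**Lemma 4.3.** *There is $U\in\mathcal O_1$ with $U^{-1}M_\mu U=y^\mu$ for all $\mu\in Y^+$.*

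*Proof.* Write $M_\rho=my^\rho$ with $m\in\mathcal O_1$, and put $U=\sum x^\beta u_\beta$ with $u_0=1$. The equation $M_\rho U=Uy^\rho$ reads $U=m\,y^\rho Uy^{-\rho}$. Its $x^\beta$-component expresses $(1-q^{\langle\beta,\rho\rangle})u_\beta$ as an element of $k_0[\mathbb ZS]$ determined by the $u_\gamma$ with $\beta-\gamma\in Q^+\setminus\{0\}$. For $\beta\ne0$ the scalar $1-q^{\langle\beta,\rho\rangle}$ lies in $k_0^\times$. So the equation can be solved recursively.

Since $M_\mu$ commutes with $M_\rho$, the series $U^{-1}M_\mu Uy^{-\mu}\in\mathcal O_1$ commutes with $y^\rho$. Its components with $\beta\neq0$ therefore vanish, and it equals $1$. ∎

### 4.4. Invariant functions become finite sums

For $f\in K[X]^W$, write
$$\tilde f=U^{-1}fU=\sum_{\lambda\in X}x^\lambda f_\lambda,\qquad f_\lambda\in K[Y].$$

**Lemma 4.4.** *Only finitely many $f_\lambda$ are nonzero.*

*Proof.* Let $J\subset K[X]$ be the span of the $x^\lambda$ with $\lambda$ in the convex hull of the support of $f$. This space is finite-dimensional and $\widetilde W$-stable. For $h\in J$ we have the operator identity
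$$\partial_a\,h=s_a(h)\,\partial_a+\frac{x^a\,(s_a(h)-h)}{1-x^a}.$$
For $h=x^\lambda$ and $a=(\alpha,m)$, the last term is a combination of monomials with exponents on the segment $[\lambda,s_\alpha\lambda]$. So it lies in $J$.

Let $H_N$ be the $K$-span of the $\partial_w$ with $\ell(w)\le N$. Induction on $N$ now gives
$$H_NJ\subset JH_N.\tag{6}$$

Suppose that $f_{\lambda_1},\dots,f_{\lambda_d}$ are nonzero, with the $\lambda_i$ distinct. Choose $\mu\in Y^+$ such that the numbers $\langle\lambda_i,\mu\rangle$ are distinct. Consider a relation $\sum_{j=0}^{d-1}y^{j\mu}\tilde fp_j=0$ with $p_j\in K[Y]$. Its $x^{\lambda_i}$-components give
$$\sum_{j=0}^{d-1}q^{j\langle\lambda_i,\mu\rangle}\,y^{j\mu}p_j=0\qquad(1\le i\le d).$$
By the Vandermonde determinant, all $p_j$ vanish. Conjugating by $U$, we see that the elements
$$M_{j\mu}\,f\,M_\nu=\operatorname{res}\big(\partial_{y^{j\mu}}\,f\,\partial_{y^\nu}\big),\qquad 0\le j<d,\quad\nu\in Y^+,$$
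are linearly independent over $K$.

By (6), those with $\ell(y^\nu)\le N$ lie in $\operatorname{res}(JH_{N+d\ell(y^\mu)})$. So (4) gives
$$d\,c_1N^r\le(\dim J)\,c_2\,\big(N+d\,\ell(y^\mu)\big)^r$$
for large $N$. Letting $N\to\infty$, we get $d\le(c_2/c_1)\dim J$. ∎

### 4.5. Proof of Theorem 4.1

Let $E\subset\mathbb D^W$ be the division ring generated by $K[X]^W$ and the $M_\mu$. We show that $U^{-1}EU=\mathbb D$ and that $E=\mathbb D^W$.

*Proof that $U^{-1}EU=\mathbb D$.* By Lemmas 4.3 and 4.4, $U^{-1}EU$ is contained in $\mathbb D$ and contains every $y^\mu$.

Let $\lambda\in X$ be antidominant, and put $f=\sum_{\nu\in W\lambda}x^\nu$. Since $W\lambda\subset\lambda+Q^+$ and $U\in\mathcal O_1$, we have $f_\lambda=1$. The finitely many summands $x^\nu f_\nu$ of $\tilde f$ are eigenvectors, with distinct characters, for conjugation by the $y^\mu$. So each summand lies in $U^{-1}EU$. In particular $x^\lambda$ does. The antidominant weights generate $X$, so $U^{-1}EU=\mathbb D$.

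*Proof that $E=\mathbb D^W$.* We use the support argument of Futorny and Ovsienko [FO]. Put $\mathcal E=E\cap\mathcal B$. This is a subring of $\mathcal B^W$ containing $F^W$.

Right multiplication by $F^W$ acts on the lines of $\mathcal B=\bigoplus_\mu Fy^\mu$ through distinct characters $F^W\to F$. The left $F$-subspace $F\mathcal E$ is stable under this action, so it is a sum of some of these lines. For $\mu\in Y^+$ it contains $y^\mu$, because $y^\mu$ occurs in $M_\mu$ by Lemma 4.2. It is also $W$-stable. Hence $F\mathcal E=\mathcal B$.

Choose $\theta\in F$ with $\operatorname{tr}\theta=1$, which is possible because $F/F^W$ is Galois. Given $B\in\mathcal B^W$, write $\theta B=\sum h_ie_i$ with $h_i\in F$ and $e_i\in\mathcal E$. Taking traces gives $B=\sum\operatorname{tr}(h_i)e_i\in\mathcal E$. So $\mathbb T^W\subset E$, and Lemma 2.2 gives $E=\mathbb D^W$. ∎

## 5. Arbitrary lattices and ground fields

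Let $W\subset Sp(\Lambda,\omega)$ be finite. A *frame* for $W$ is a pair of $W$-stable subsets $R,S\subset\Lambda$ with the following properties.

- **(F1)** The spaces $\mathfrak x=\mathbb QR$ and $\mathfrak y=\mathbb QS$ are isotropic, and $\Lambda_{\mathbb Q}=\Lambda_{\mathbb Q}^W\oplus\mathfrak x\oplus\mathfrak y$.
- **(F2)** $R$ and $S$ are reduced root systems, and $W$ acts faithfully on each as its Weyl group.
- **(F3)** $(1-s_\alpha)\Lambda\subset\mathbb Z\alpha\oplus\mathbb Z\alpha'$ whenever $\alpha\in R$ and $\alpha'\in S$ have the same reflection.

By (F1) and (F2), $\Lambda_{\mathbb Q}^W$ is orthogonal to $\mathfrak x\oplus\mathfrak y$. So $\langle\lambda,\mu\rangle=\omega(\mu,\lambda)$ is a perfect pairing on $\mathfrak x\times\mathfrak y$, and we are in the setting of §4.

**Lemma 5.1.** *Suppose that $W$ preserves a Lagrangian subspace $\mathfrak l\subset\Lambda_{\mathbb Q}$ and is generated by elements with $\operatorname{rank}(w-1)=2$. Then $W$ has a frame.*

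*Proof.* As $W$-modules, $\Lambda_{\mathbb Q}\cong\mathfrak l\oplus\mathfrak l^*\cong\mathfrak l\otimes\mathbb Q^2$. So $W$ is a rational reflection group on $\mathfrak l$, that is, a Weyl group. Write $W=\prod W_j$ and $\mathfrak l=\mathfrak l^W\oplus\bigoplus\mathfrak h_j$, where $W_j$ is irreducible with reflection representation $\mathfrak h_j$.

For a reflection $s\in W_j$, put $N_s=\{\lambda\in\Lambda:s\lambda=-\lambda\}$. Then $N_s=h_s\otimes L_s$ for a vector $h_s\in\mathfrak h_j$ and a lattice $L_s\subset\mathbb Q^2$. Up to scaling, $L_s$ depends only on the conjugacy class of $s$. The group $W_j$ has at most two classes of reflections. By the elementary divisor theorem, there is therefore a basis $e_j,e_j'$ of $\mathbb Q^2$ such that every $L_s$, $s\in W_j$, is the sum of its intersections with $\mathbb Qe_j$ and $\mathbb Qe_j'$.

Put $\mathfrak x=\bigoplus\mathfrak h_j\otimes e_j$ and $\mathfrak y=\bigoplus\mathfrak h_j\otimes e_j'$. The $\mathfrak h_j$ are absolutely irreducible, pairwise nonisomorphic, and carry invariant inner products. So every invariant bilinear form on $\mathfrak x$ or on $\mathfrak y$ is symmetric. Hence both spaces are isotropic, which gives (F1).

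By construction, $N_s=(N_s\cap\mathfrak x)\oplus(N_s\cap\mathfrak y)$, and both summands are infinite cyclic. Let $R$ consist of the generators of the groups $N_s\cap\mathfrak x$, and $S$ of the generators of the groups $N_s\cap\mathfrak y$. The inclusion $(1-s)\Lambda\subset N_s$ gives (F3). It also gives the integrality axiom for $R$ and $S$, and hence (F2). ∎

**Proposition 5.2.** *Let $T$ be a $q$-torus over $k$ and $D=\operatorname{Frac}T$. Let $W\subset\operatorname{Aut}T$ be a finite group that acts faithfully on $\Lambda$ and has a frame $(R,S)$. Suppose that $T\otimes K$ has a basis of monomials $e^\lambda$, of degrees $\lambda\in\Lambda$, such that*

*(i) $e^\lambda e^\mu=q^{\omega(\lambda,\mu)/2}e^{\lambda+\mu}$, and $w(e^\lambda)=e^{w\lambda}$ for $w\in W$;*

*(ii) $e^\gamma\in T$ for all $\gamma\in R\cup S$, and $q^{\omega(\alpha',\alpha)/2}\in k$ for all $\alpha\in R$.*

*Then $D^W\cong D$.*

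*Proof.* We may assume $W\ne1$. Let $\Lambda_0$ be the projection of $\Lambda$ to $\Lambda_{\mathbb Q}^W$, and let $X,Y$ be the weight lattices of $R,S$. By (F3), $\Lambda$ is a sublattice of finite index in
$$\widetilde\Lambda=\Lambda_0\oplus X\oplus Y .$$
The formulas in (i) define a quantum torus $\widetilde T\supset T$ over $K$, with lattice $\widetilde\Lambda$ and an action of $W$. Put $\widetilde D=\operatorname{Frac}\widetilde T$.

We have $\widetilde T=\mathbb T_0\otimes_K\mathbb T$. Here $\mathbb T_0$ has lattice $\Lambda_0$ and trivial $W$-action, and $\mathbb T$ is the torus of §4, with $x^\lambda=e^\lambda$ and $y^\mu=e^\mu$. Extend the order on $X\oplus Y$ to $\widetilde\Lambda$, and work in the corresponding Malcev–Neumann division ring.

By Lemma 2.2, $\widetilde D^W$ is generated by $\mathbb T_0$ and $\mathbb D^W$. The series $U$ of Theorem 4.1 commutes with $\mathbb T_0$. Hence
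$$U^{-1}\widetilde D^WU=\widetilde D.\tag{7}$$

Let $\widehat T$ be the division subring of series all of whose terms lie in $T$. It contains $D$, and by (ii) it contains $U$. We claim that
$$\widetilde D\cap\widehat T=D.\tag{8}$$
Let $\kappa$ run through a $k$-basis of $K$ containing $1$, and let $\lambda$ run through representatives of $\widetilde\Lambda/\Lambda$ containing $0$. Comparing supports and coefficients shows that the elements $\kappa e^\lambda$ are left linearly independent over $\widehat T$.

These elements also span $\widetilde D$ over $D$. Indeed, $KD$ is a union of domains of finite dimension over $D$, so it equals $\operatorname{Frac}(T\otimes K)$. The ring $\sum_\lambda KDe^\lambda$ has finite dimension over $KD$, so it equals $\widetilde D$. Writing an element of $\widetilde D\cap\widehat T$ in this basis proves (8).

Now intersect (7) with $\widehat T$. Since $U\in\widehat T$, equation (8) gives $U^{-1}D^WU=D$. ∎

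## 6. Proofs of the main results

For the torus $T_n$ we have $\Lambda=\mathbb Z^n\oplus\mathbb Z^n$ and $\omega((\lambda,\mu),(\lambda',\mu'))=\mu\cdot\lambda'-\lambda\cdot\mu'$. The elements
$$e^{(\lambda,\mu)}=q^{\lambda\cdot\mu/2}\,x^\lambda y^\mu\tag{9}$$
satisfy condition (i) of Proposition 5.2 for the action of $GL_n(\mathbb Z)$, and in particular for that of $S_n$.

### Proof of Theorem A

The implication 1⇒2 is clear, and 2⇒3 is Theorem C(1).

*3⇒4.* Join $i$ and $j$ by an edge when $G$ contains a reflection (1) with these indices. Choose a spanning forest of this graph, and one such reflection for each edge of the forest. Since a forest has no cycles, we can rescale the variables so that all the chosen reflections have $a=b=1$.

These reflections generate the Young subgroup $W$ whose blocks are the connected components of the graph. By hypothesis, $W$ is the whole image of $G$ in $S_n$. So $G=A\rtimes W$.

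*4⇒1.* By Lemma 2.1, $D_n^G=(\operatorname{Frac}T_n^A)^W$. The group $W$ preserves the Lagrangian $\mathbb Q^n\oplus0$. By Lemma 5.1 it has a frame $(R,S)$ in $\Lambda_A$.

A vector negated by the transposition $(i\,j)$ has the form $(a\delta,b\delta)$, where $\delta=\varepsilon_i-\varepsilon_j$ is a difference of standard basis vectors and $a,b\in\mathbb Z$. Since $\delta\cdot\delta=2$, the exponent in (9) is an integer for such a vector, and $\omega$ is even on any two of them. So condition (ii) of Proposition 5.2 holds for $T_n^A$. That proposition gives
$$D_n^G\cong\operatorname{Frac}T_n^A\cong D(d_1,\dots,d_n).\qquad∎$$

### Proof of Theorem B

The group $G$ acts faithfully on $\mathbb Z^n\oplus\mathbb Z^n$. The rank of $g-1$ on this lattice is twice its rank on $\mathbb Z^n$. So necessity follows from Theorem C(1).

Conversely, let $G$ be generated by reflections. Let $R\subset\mathbb Z^n\oplus0$ be the set of primitive vectors negated by some reflection in $G$. For $\alpha\in R$, write $s_\alpha\lambda=\lambda-(\lambda\cdot\alpha')\alpha$. The vector $\alpha'$ is integral because $\alpha$ is primitive. Put $S=\{\alpha'\}\subset0\oplus\mathbb Z^n$.

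Then $R$ is a reduced root system with dual system $S$, and $(R,S)$ is a frame with $\omega(\alpha',\alpha)=2$. The basis (9) satisfies (i) and (ii). Proposition 5.2 gives $D_n^G\cong D_n$. ∎

### Proof of Theorem C(2)

By Lemma 2.1 we may replace $(T,G)$ by $(T^A,G/A)$. So assume that $G=W$ acts faithfully on $\Lambda$ and is generated by reflections of $T$. By Lemma 5.1, $W$ is a Weyl group and has a frame. Condition (ii) of Proposition 5.2 is automatic because $k=K$. It remains to arrange (i).

Choose monomials $e^\lambda$ that multiply as in (i). For simple reflections $s_1,\dots,s_r$ of $W$ we have
$$s_i(e^\lambda)=\chi_i(\lambda)\,e^{s_i\lambda}$$
for some characters $\chi_i$ of $\Lambda$.

For each conjugacy class of reflections in a Weyl group, there is a character of the group equal to $-1$ on that class and to $1$ on all other reflections. So a generating set of reflections meets every class. Hence each $s_i$ is conjugate to a reflection of $T$, and is therefore itself a reflection of $T$. This means that $\chi_i$ is trivial on $\Lambda^{s_i}$.

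The rule $t((s_i-1)\lambda)=\chi_i(\lambda)$ thus defines a character of $(s_i-1)\Lambda$. The sum of the groups $(s_i-1)\Lambda$ is direct, because simple roots are linearly independent. As $k^\times$ is divisible, these characters extend to a single character $t$ of $\Lambda$.

The basis $t(\lambda)e^\lambda$ satisfies (i), and Proposition 5.2 applies. ∎

### Proof of Corollary D

The statement on Weyl groups is a case of Theorem B.

Suppose that an exceptional group $G$ acts faithfully on $P_N$ and that $D_N^G$ is a quantum Weyl field. By Theorem A, $G\cong A\rtimes\prod S_{n_j}$ with $A$ abelian.

The reflection representation of $G$ is irreducible and primitive. By Clifford's theorem, every abelian normal subgroup of $G$ acts on it by scalars, and so is central. Thus $G=A\times\prod S_{n_j}$, and no $n_j$ equals $3$ or $4$. Absorbing the factors $S_2$ into $A$, we get $G=A\times H$, where $H$ is a nonempty product of symmetric groups of degree at least $5$.

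The reflection representation restricts to a faithful irreducible representation of $H$. So it has dimension $d\ge4$, and $H$ acts by rational matrices in a suitable basis. Let $ah$ be a complex reflection, with $a\in A$ a scalar and $h\in H$. Then $a^{-1}$ is an eigenvalue of multiplicity $d-1$ of the rational matrix $h$, so $a$ is rational.

Hence $G$ is a Weyl group, necessarily of type $F_4,E_6,E_7$ or $E_8$. The first is solvable. The nonabelian composition factors of the others are $PSp_4(3)$, $Sp_6(2)$ and $\Omega_8^+(2)$, none of which is an alternating group. This contradicts the form of $H$. ∎
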